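# Normal diffusion and the quasilinear law for a discontinuous map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the squared action of the kicked rotor with the discontinuous kick $K\sin\theta\,\mathrm{sgn}(\cos\theta)$, whose scaling has so far been obtained numerically. For every $K>0$ that is not a multiple of $\pi$, we prove that $\langle I_n^2\rangle=I_0^2+Dn+O(1)$ with $D>0$, and that all moments have Gaussian scaling. At multiples of $\pi$ the Gaussian scaling fails. For large $K$, outside windows of width $O(1/K)$ around these values, we prove the quasilinear law uniformly in time and in the initial action. We also prove that $D=K^2/2-K^{3/2}\Omega(K)+\cdots$ with an explicit periodic function $\Omega$. No noise is added, and the limit $n\to\infty$ is taken at fixed $K$.

## I. Introduction and model

The kicked rotor is the area-preserving map

$$I_{n+1}=I_n+Kf(\theta_n),\qquad \theta_{n+1}=\theta_n+TI_{n+1}. \tag{1}$$

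For $f(\theta)=\sin\theta$ it is Chirikov's standard map [1]. At small $K$, invariant circles confine the action. At large $K$, treating successive angles as independent gives the diffusion rate $K^2/2$, and Rechester and White [2] computed oscillating corrections to this rate in the presence of weak noise. Stable accelerator modes occur at arbitrarily large $K$, so these formulas cannot hold in general at infinite time. Rigorous results such as Ref. [3] concern finite times.

This paper concerns the discontinuous kick

$$f(\theta)=\sin\theta\,\mathrm{sgn}(\cos\theta), \tag{2}$$

which arises from the nearly circular stadium billiard [4]. Méndez-Bermúdez and Aguilar-Sánchez [5] iterated this map numerically and fitted the average squared action to $I^2\propto n^\alpha K^\beta$. At large $n$ they found $\alpha\approx1$ both in the slow diffusion regime $KT\ll1$ and in the quasilinear regime $KT\gg1$. In the first regime they found $\beta\approx5/2$, as for the sawtooth map [6]. In the second they found $\beta\approx2$ and a crossover time close to $3I_0^2/K^2$.

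The closest rigorous results concern the sawtooth map, whose kick is piecewise linear. Cary and Meiss [7] obtained its diffusion rate at integer parameters, and Chernov [8] proved ergodicity and a central limit theorem. For nonlinear piecewise hyperbolic maps, Liverani and Wojtkowski [9] give a criterion for local ergodicity. Demers and Liverani [10] prove quasicompactness of the transfer operator under a complexity assumption. These theories give no control of the diffusion rate as $K$ varies. Formal series for the rate are available for general kicks [2,11], but without a bound on the remainder. The kick (2) has an additional difficulty: $f'$ vanishes at the discontinuities, so the one-step expansion there remains weak however large $K$ is.

Here we prove $\alpha=1$ in both regimes and determine exactly for which $K$ all moments scale normally. We then replace $\beta\approx2$ by an expansion with a controlled error. We know of no earlier proof of a Rechester–White correction, at infinite time and without noise, for a kick with critical points. The norms we use are adapted from Ref. [10]. The new ingredients are a proof of mixing through sets of finite perimeter and a contraction estimate that is uniform in $K$.

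## II. Results

Rescaling $I$ and $K$ reduces the problem to $T=1$. Brackets denote the average over uniform $\theta_0$ at fixed $I_0$. The quantity studied in Ref. [5] is

$$I^2(n)=\frac1{n+1}\sum_{i=0}^n\langle I_i^2\rangle .$$

Write $|x|_\pi$ for the distance from $x$ to $\pi\mathbb Z$, and set $\kappa=K|K|_\pi$.

**Theorem 1.** *Let $K>0$ and $K\notin\pi\mathbb Z$. The map (1)–(2), taken modulo $2\pi$ in both variables, is mixing. There are $D>0$ and $C$, depending only on $K$, such that for all $n$ and $I_0$*

$$|\langle I_n^2\rangle-I_0^2-Dn|\le C(1+|I_0|).$$

*Moreover, $(I_n-I_0)/\sqrt{Dn}$ converges to a standard Gaussian, in law and with all absolute moments.*

**Theorem 2.** *There are absolute constants $\kappa_0$ and $A$ such that, if $\kappa\ge\kappa_0$ and $M=K^{A/\log\kappa}$, then*

$$\Big|D-\frac{K^2}{2}+K^{3/2}\,\Omega(K)\Big|\le MK\log K, \tag{3}$$

*where*

$$\Omega(K)=\frac{64}{\pi^{5/2}}\sum_{k\ge1}\frac{k^{3/2}}{(4k^2-1)^2}\cos\Big(2kK-\frac\pi4\Big).$$

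*In addition, for all $n$ and $I_0$,*

$$|\langle I_n^2\rangle-I_0^2-Dn|\le M\sqrt K\,(K+|I_0|). \tag{4}$$

The factor $M$ is bounded when $|K|_\pi\ge K^{-1/2}$. By enlarging $\kappa_0$ we may assume that $M\le K^{1/4}$ always. Equations (3) and (4) then give the full scaling function, uniformly in $n\ge1$ and $I_0$:

$$I^2(n)=\Big(I_0^2+\frac{nK^2}{4}\Big)\Big[1+O\big(MK^{-1/2}\big)\Big]. \tag{5}$$

**Theorem 3.** *If $K$ is a positive multiple of $\pi$ and $I_0\in\pi\mathbb Z$, then for all $p>0$ and $n\ge1$*

$$\langle|I_n-I_0|^p\rangle\ge\frac{K^{p-1}}{2^{p+1}\pi}\,n^{p-2}.$$

*Hence the scaling $n^{p/2}$ fails for every $p>4$.*

### A. Curves and norms

Set $x_n=\theta_n-\pi/2$, without reduction modulo $2\pi$, and $x_{-1}=x_0-I_0$. The kick becomes the $\pi$-periodic function $\varphi$ with $\varphi(x)=-\cos x$ on $(0,\pi)$. The pair $(x_n,x_{n-1})$ evolves under

$$F(x,y)=(g(x)-y,\;x),\qquad g(x)=2x+K\varphi(x).$$

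Write $U\Phi=\Phi\circ F$. This operator preserves both $\pi$-periodicity and $2\pi$-periodicity in $(x,y)$. A bar denotes the mean over a period. We have

$$I_n-I_0=KS_n,\qquad S_n=\sum_{j<n}U^j\varphi,$$

and the initial ensemble is uniform on a segment of slope one.

In Secs. II A and II B we fix $K\notin\pi\mathbb Z$. The constants $C$ and $q<1$ may depend on $K$ and may change from line to line.

**Expansion.** Choose $r>0$ with

$$4r+Kr^2/2\le|K|_\pi . \tag{6}$$

If $|x|_\pi<r$, $|y|_\pi<r$ and $x\notin\pi\mathbb Z$, then

$$|g(x)-y|_\pi\ge|K|_\pi-3r-Kr^2/2\ge r. \tag{7}$$

Thus, on an orbit segment that avoids $\pi\mathbb Z$, one of any three consecutive positions satisfies $|x_j|_\pi\ge r$. Let $\Lambda(x)=1+K|\sin x|$. The product of $\Lambda^{-1}$ over $n$ consecutive positions is at most $Cq^n$, and

$$B=\sup\sum_{i\ge1}\prod_{l=1}^i\Lambda(x_{-l})^{-3}<\infty,$$

the supremum being over such segments.

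**Curves.** A *cell* is an interval $(k\pi,(k+1)\pi)$. A *curve* $\gamma$ is the graph of a $C^2$ function $\psi$, with $0\le\psi'\le1$, over an interval $J$ contained in a cell. We write $|\gamma|=|J|$.

The function $G=g-\psi$ satisfies $\Lambda\le G'\le2\Lambda$. The image $F\gamma$ is the graph of $X=G^{-1}$, and cutting it at $\pi\mathbb Z$ gives finitely many curves. We have $|X''\circ G|\le(K+|\psi''|)/\Lambda^3$.

Call a curve *basic* if $|\psi''|\le(B+1)K$. Call it *admissible* if it is a subarc of a piece of an $n$th image of a basic curve, for some $n\ge0$. Iterating the bound on $X''$ gives three facts:

- Admissible curves satisfy $|\psi''|\le(2B+1)K$.
- All images of straight curves are basic.
- For large $n$, all $n$th images of admissible curves are basic.

Vertical translates of basic curves are basic. From now on all curves are admissible.

**Norms.** For a bounded Borel function $\Phi$, let $\gamma[\Phi]=\int_J\Phi(x,\psi(x))\,dx$. For two curves over the same interval, let

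$$d(\gamma_1,\gamma_2)=\sup|\psi_1-\psi_2|+\int_J|\psi_1'-\psi_2'|.$$

For $0\le t\le1$ define

$$a_t(\Phi)=\sup\frac{|\gamma[\Phi]|}{|\gamma|^t},\qquad b_t(\Phi)=\sup\frac{|\gamma_1[\Phi]-\gamma_2[\Phi]|}{d(\gamma_1,\gamma_2)^t},\qquad \|\Phi\|=a_{1/2}(\Phi)+b_{1/2}(\Phi).$$

A *family* is a finite collection of curves $\gamma_j$ with real weights $w_j(x)$. Its *mass* is $\sum\|w_j\|_1$. Its *variation* is $\sum V(w_j)$, where $V$ is the total variation of the weight extended by zero. The map $F$ transports the measures $w_j\,dx$ and so takes families to families.

**Lemma 1.** *For a family with mass $\mu$ and variation $V$,*

$$\Big|\sum\gamma_j[w_j\Phi]\Big|\le a_t(\Phi)\,V^{1-t}\mu^t .$$

*If each curve is replaced by one at distance at most $d$, with the same weight, the sum changes by at most $b_t(\Phi)Vd^t$.*

*Proof.* Decompose the positive and negative parts of each weight into layers, $w=\int_0^\infty1_{\{w>h\}}\,dh$. Almost every layer is a finite union of intervals. The number of intervals integrates to $V/2$, and their total length integrates to $\mu$. Apply the definitions on each interval, and use Hölder's inequality for the first bound. ∎

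In particular, multiplication by $\varphi(x)$ or by a translate of it increases $a_t$ and $b_t$ by at most an absolute factor.

**Lemma 2.** *Let $\gamma,\gamma_1,\gamma_2$ lie over $J$, and put $\lambda=\inf_J\Lambda$ and $d=d(\gamma_1,\gamma_2)$. Let $\ell(\Phi)$ be the supremum of $|\gamma'[\Phi]|$ over curves $\gamma'$ that span a whole cell. With $C$ depending only on an upper bound for $B$,*

$$|\gamma[U\Phi]|\le\ell(\Phi)|\gamma|/\pi+C\,a_t(\Phi)\,\lambda^{t-1}|\gamma|^t, \tag{8}$$

$$|\gamma_1[U\Phi]-\gamma_2[U\Phi]|\le C\,[a_t(\Phi)+b_t(\Phi)]\,(d/\lambda)^t. \tag{9}$$

*In particular, $a_t(U\Phi)\le Ca_t(\Phi)$ and $b_t(U\Phi)\le C[a_t(\Phi)+b_t(\Phi)]$.*

*Proof.* We have $\gamma[U\Phi]=\int w(u)\Phi(u,X(u))\,du$, where $w=X'1_{G(J)}$ has mass $|J|$. Since $|G''|\le CK$ and $2|x|_\pi/\pi\le|\sin x|\le|x|_\pi$,

$$V(w)=V(1_J/G')\le\frac2\lambda+CK\int_J\Lambda^{-2}\le\frac C\lambda . \tag{10}$$

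For any weight $v\ge0$ on the line, let $v_k$ be its infimum on the $k$th cell. Then

$$\sum_kv_k\le\|v\|_1/\pi,\qquad \sum_kV\big((v-v_k)1_{\text{cell }k}\big)\le2V(v). \tag{11}$$

Take $v=w$. The constants $v_k$ give the first term of (8), and Lemma 1 gives the second.

For the pair, set $\eta=G_2-G_1$ and $G_s=G_1+s\eta$. The bound (10) holds for each $G_s$. For smooth $\chi$ with $|\chi|\le1$,

$$\int\chi\,(w_2-w_1)=\int_0^1ds\int_J(\chi\circ G_s)'\,\frac{\eta}{G_s'}\le\sup_sV(1_J\eta/G_s')\le\frac{Cd}\lambda .$$

Also $|X_1-X_2|\le d/\lambda$ wherever both are defined. Therefore

$$\|w_1-w_2\|_1+\sup|X_1-X_2|\le Cd/\lambda . \tag{12}$$

The common weight $v=\min(w_1,w_2)$ lies on pairs of curves at distance at most $Cd/\lambda$. The remainders $w_i-v$ have mass at most $Cd/\lambda$. After cutting into cells, all three weights have variation at most $C$, by (10) and (11). Lemma 1 now gives (9). ∎

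### B. Diffusion at arbitrary kick strength

We first show that the discontinuities cannot cut short curves fast enough to offset the expansion.

**Lemma 3.** *For each $n$, the $n$th image of every sufficiently short curve has at most $n+1$ pieces.*

*Proof.* It suffices to show, for each $k\ge1$, that a short curve has at most one point whose orbit first meets $\pi\mathbb Z$ at time $k$. Suppose instead that arbitrarily short curves have two such points $P$ and $Q$, with $P$ on the left.

By periodicity and passage to a subsequence, we may assume that $P$ and $Q$ converge to one point. We may also assume that the cells they visit before time $k$, and their values of $x_k$, are fixed along the sequence. Let $i\ge1$ be the first time at which their cells differ, with $i=k$ if there is none. The arc between them is uncut before time $i$, so

$$x_{i-1}(Q)-x_{i-1}(P)\le x_i(Q)-x_i(P). \tag{13}$$

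The right side is positive and tends to zero. Hence $i<k$. The limits $p_j=\lim x_j(P)$ agree with $\lim x_j(Q)$ for $j\le i$, and $x_i(P)<p_i<x_i(Q)$.

The kick is increasing on each cell and extends continuously to its closure. So $\delta_j=x_j(P)-p_j$ satisfies

$$\delta_{j+1}-2\delta_j+\delta_{j-1}=s_j\delta_j\quad(0\le j<k),\qquad s_j\ge0,\qquad\delta_k=0.$$

Solving backward, a nonzero solution keeps one sign and grows strictly in modulus. Since $\delta_i<0$, we get $\delta_{i-1}<\delta_i$. The same argument for $Q$ gives $\delta'_{i-1}>\delta'_i>0$. Subtracting contradicts (13). ∎

**Lemma 4.** *The $n$th image of $\gamma$ with unit weight has variation at most $C(q^n+|\gamma|)$.*

*Proof.* On each piece the weight is $dx_0/dx_n\le Cq^n$. Its logarithmic derivative with respect to $x_n$ is at most $C\sum_{j<n}dx_j/dx_n\le C$. So each piece has variation at most $Cq^n$.

Choose $m$ with $(m+1)Cq^m\le1/2$. By Lemma 3, the $m$th image of a short curve has variation at most $1/2$. Subdividing an arbitrary curve gives the bound $1/2+C|\gamma|$. By the layer decomposition, $F^m$ therefore takes a family with variation $V$ and mass $\mu$ to one with variation at most $V/2+C\mu$. Iterate this inequality, and use (10) and (11) for the remaining steps. ∎

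**Lemma 5.** *For $t=1/2$ and $t=1$,*

$$a_0(U^n\Phi)\le Ca_0(\Phi),\qquad a_{1/2}(U^n\Phi)\le Cq^na_{1/2}(\Phi)+Ca_0(\Phi),$$

$$b_t(U^n\Phi)\le Cq^nb_t(\Phi)+C_na_t(\Phi).$$

*Proof.* The first bound follows from Lemmas 1 and 4. For the second, use Lemma 1 with $t=1/2$ when $|\gamma|\le q^n$, and with $t=0$ otherwise.

For the third, take a pair at distance $d$. If $d>r/2$, the bound on $a_t$ in Lemma 2 suffices, so assume $d\le r/2$. Transport the pair one step at a time. At each step keep the parts of the two images that lie over a common interval in a cell, with the minimum of the two transported weights. By (12) and the layer decomposition, the mass lost in $n$ steps is at most $C_nd$.

Consider one of the final pairs. Let $w_1,w_2$ be the full weights transported from $\gamma_1,\gamma_2$, and put $v=\min(w_1,w_2)$ on the interval of the pair. This dominates the weight we kept. By Lemma 4, the weights $v$ and the remainders have total variation at most $C$. The remainders have mass at most $C_nd$, so they contribute at most $C_na_t(\Phi)d^t$.

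It remains to bound the distance within a final pair. Let $\eta_k$ be the difference of its two graphs at step $k$, and follow an orbit $x_0,\dots,x_n$ on the second curve. Put $\nu_k=1+K\sin(r/2)$ if $|x_k|_\pi\ge r$, and $\nu_k=1$ otherwise.

The point $\tilde x=X_1(x_{k+1})$ satisfies $G_1(x_k)-G_1(\tilde x)=\eta_k(x_k)$ and $x_k-\tilde x=\eta_{k+1}(x_{k+1})$. Thus $|x_k-\tilde x|\le r/2$, and $G_1'\ge\nu_k$ between these two points. Using also $\eta_{k+1}'=1/G_2'(x_k)-1/G_1'(\tilde x)$, we find

$$|\eta_{k+1}|\le\frac{|\eta_k|}{\nu_k},\qquad |\eta_{k+1}'|\le\frac{C|\eta_{k+1}|+|\eta_k'|}{\nu_k\,G_2'(x_k)},$$

where each $\eta_k$ is evaluated at $x_k$. By (7), it follows that

$$|\eta_n|\le Cq^nd,\qquad|\eta_n'|\le Cnq^nd+Cq^n|\eta_0'|\,\frac{dx_0}{dx_n}.$$

Integration shows that the final distance is at most $C(n+1)q^nd$. Apply Lemma 1 and increase $q$. ∎

Let $\mathcal B$ be the completion of the bounded Borel $2\pi$-periodic functions with finite $\|\cdot\|$, modulo those of norm zero. Its elements are determined by their values $\gamma[\cdot]$. The mean is a continuous functional, since it is an average over horizontal curves.

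**Proposition 6.** *On $\mathcal B$, $\ \|U^n\Phi-\bar\Phi\|\le Cq^n\|\Phi\|$.*

*Proof.*

*Step 1: quasicompactness.* By Lemma 5, there are $m$ and $\varepsilon>0$ such that the equivalent norm $\|\cdot\|'=a_{1/2}+\varepsilon b_{1/2}$ satisfies

$$\|U^m\Phi\|'\le\tfrac12\|\Phi\|'+Ca_0(\Phi).$$

Given $\delta>0$, trim each curve so that its endpoints lie on a grid of mesh $\delta$. The Arzelà–Ascoli theorem then gives finitely many curves $\gamma_j$ with

$$a_0(\Phi)\le\max_j|\gamma_j[\Phi]|+C\delta^{1/2}\|\Phi\|.$$

So the unit ball of $\mathcal B$ is totally bounded for $a_0$. Hennion's theorem [12] states that these two properties imply an essential spectral radius at most $2^{-1/m}$. Lemma 5 also bounds the powers of $U$. Hence

$$U^n=\sum_\omega\omega^n\Pi_\omega+O(q^n),$$

a finite sum of finite-rank projections with $|\omega|=1$.

*Step 2: a finite partition.* Let $\mathcal E$ be the closed span of the eigenfunctions of $U$ in $L^2$ of the $2\pi$-torus. For smooth $\Phi$ and $|\omega|=1$, consider

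$$\frac1n\sum_{k<n}\omega^{-k}U^k\Phi. \tag{14}$$

It converges in $\mathcal B$ to $\Pi_\omega\Phi$, which is zero for all but finitely many $\omega$. It converges in $L^2$ to the projection of $\Phi$ on the $\omega$-eigenspace. Integrating over rectangles shows that the second limit is a linear function of the first. Thus $\mathcal E$ is finite-dimensional.

The span of the eigenfunctions is the $L^2$ space of an invariant $\sigma$-algebra. So $\mathcal E$ is spanned by the indicators of a finite partition $E_1,\dots,E_s$, which $F$ permutes. The reflection $R(x,y)=(y,x)$ satisfies $RFR=F^{-1}$, so it permutes this partition too.

*Step 3: finite perimeter.* Fix an atom $E$, and an integer $m$ such that $F^m$ fixes every atom. Choose a smooth real $\Phi$ whose projection on $\mathcal E$ is $1_E$. This is possible because $\mathcal E$ is finite-dimensional. The Cesàro means of $U^{mk}\Phi$ and of $U^{-mk}\Phi$ both converge to $1_E$ in $L^2$.

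Since $a_1\le\sup|\cdot|$, Lemma 5 gives $b_1(U^l\Phi)\le C$ for all $l\ge0$. The measure $U^{-k}\Phi\,dx\,dy$ is the image of $\Phi\,dx\,dy$ under $F^k$. Slicing the latter horizontally represents this image as an average of families of basic curves. By Lemma 4 they have variation at most $C$. Lemma 1 therefore gives

$$\Big|\int U^{-k}\Phi(x,y)\,\big[U^l\Phi(x,y+h)-U^l\Phi(x,y)\big]\,dx\,dy\Big|\le C|h|$$

for all $k,l\ge0$. Taking Cesàro limits along multiples of $m$ yields

$$\|1_E(x,y+h)-1_E(x,y)\|_{L^1}\le C|h|.$$

Applying this to $RE$ gives the same bound for horizontal shifts. So every atom has finite perimeter.

*Step 4: the partition is trivial.* By the De Giorgi–Federer theorem [13], the essential boundary of a set of finite perimeter is rectifiable, and its length equals the perimeter. Let $\Gamma$ be the union of the essential boundaries of the atoms. Let $\Gamma_1$ be the part of $\Gamma$ where the tangent has finite slope $p\le1$. It meets the vertical lines $x\in\pi\mathbb Z$ in a set of zero length.

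Off these lines $F$ is a diffeomorphism that permutes the atoms. It sends a slope $p\le1$ to $1/(g'-p)\in(0,1)$, so $F\Gamma_1\subset\Gamma_1$ up to zero length. It also multiplies $|dx|$ by $g'-p>1$. Hence

$$\int_{\Gamma_1}(g'-p)\,|dx|=\int_{F\Gamma_1}|dx|\le\int_{\Gamma_1}|dx|<\infty,$$

which forces $\Gamma_1$ to have zero length. The reflection $R$ maps the rest of $\Gamma$ into $\Gamma_1$. So all perimeters vanish, and $\mathcal E$ consists of constants.

*Step 5: the spectral gap.* Let $\Phi$ be bounded, with finite norm and zero mean. The averages (14) now tend to zero in $L^2$. For a basic curve $\gamma$, their integrals over the vertical translates $\gamma+h$ converge uniformly to a continuous function of $h$. They also converge to zero locally in $L^2(dh)$. Thus $\Pi_\omega\Phi$ vanishes on basic curves.

Since $\Pi_\omega\Phi=\omega^{-n}U^n\Pi_\omega\Phi$, and high images of any curve are basic, it vanishes on all curves. The proposition follows by density. ∎

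*Proof of Theorem 1.* Mixing follows from Proposition 6. For $0\le i\le j$, define

$$c_j=\overline{\varphi\,U^j\varphi},\qquad e_{ij}=e_{ji}=\big\langle U^i(\varphi\,U^{j-i}\varphi)\big\rangle-c_{j-i}.$$

Applying Proposition 6 once or twice gives

$$|c_j|+|e_{ij}|+|\langle U^j\varphi\rangle|\le Cq^j.$$

Set $\sigma^2=c_0+2\sum_{j\ge1}c_j$ and $D=K^2\sigma^2$. Then

$$\langle S_n^2\rangle-n\sigma^2=\sum_{i,j<n}e_{ij}-2\sum_{j\ge1}\min(j,n)\,c_j, \tag{15}$$

$$\langle I_n^2\rangle=I_0^2+2I_0K\langle S_n\rangle+K^2\langle S_n^2\rangle. \tag{16}$$

These identities prove the asserted bound.

Suppose that $\sigma^2=0$. Then $S_n$ is bounded in $L^2$. A weak limit point $u$ of $-n^{-1}\sum_{k\le n}S_k$ is real and $\pi$-periodic, and it satisfies $\varphi=Uu-u$. Since $I=x-y$, the function $e^{i(x-y-Ku)}$ is invariant on the $2\pi$-torus. It changes sign under $x\mapsto x+\pi$, which contradicts mixing. Hence $D>0$.

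For the limit law we use the Nagaev–Guivarc'h method [12]. The operator $U_z=e^{z\varphi}U$ on $\mathcal B$ is analytic in $z$, and $U_z^n1=e^{zS_n}$. Perturbing the simple isolated eigenvalue $1$ gives, for small complex $z$,

$$\langle e^{zS_n}\rangle=c(z)e^{nP(z)}+O(q^n),$$

with $c$ and $P$ analytic, $c(0)=1$ and $P(0)=0$. Differentiating at zero and using the bounds above gives $P'(0)=0$ and $P''(0)=\sigma^2$. Therefore $\langle e^{zS_n/\sqrt n}\rangle\to e^{\sigma^2z^2/2}$ for every complex $z$. This implies convergence in law and of all absolute moments. ∎

### C. Quasilinear diffusion regime

In this subsection $\kappa\ge\kappa_0$ is large, all functions are $\pi$-periodic, and **all constants are absolute**. Set

$$\rho=\kappa^{1/4},\qquad r=\rho/K,\qquad\epsilon=\rho^{-1/2}.$$

Condition (6) holds, and $\Lambda\ge1+2\rho/\pi\ge2$ whenever $|x|_\pi\ge r$. Thus $B\le\sum_{i\ge1}8^{-\lfloor i/3\rfloor}<3$, so Lemma 2 holds with absolute constants.

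**Proposition 7.** *If $\bar\Phi=0$, then $\|U^n\Phi\|\le\kappa^{1-n/100}\|\Phi\|$.*

*Proof.* Let $N(\Phi)$ be the larger of $b_{1/2}(\Phi)$ and the supremum defining $a_{1/2}(\Phi)$ restricted to $|\gamma|\le\epsilon$. Subdividing curves gives

$$N(\Phi)\le\|\Phi\|\le C\epsilon^{-1/2}N(\Phi). \tag{17}$$

Distinguish three types of curve:

- Type 0: $|x|_\pi\ge r$ throughout.
- Type 1: $|x|_\pi<r$ throughout.
- Type 2: $|x|_\pi<r$ and $|y|_\pi<r$ throughout.

Let $N_0,N_1,N_2$ be $N$ restricted to curves and pairs of the corresponding type. Each is at most $N$. Splitting an interval into at most three parts gives $N\le N_0+2N_1$.

A curve spanning a cell lies within distance $C$ of every horizontal curve over that cell in a nearby strip of height $\pi$. The integrals over these horizontal curves average to zero. So $\ell(\Phi)\le Cb_{1/2}(\Phi)$. On type 0 curves we have $\lambda\ge2\rho/\pi$, and (8), (9) and (17) give

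$$N_0(U\Phi)\le C\big[\epsilon^{1/2}+(\epsilon\rho)^{-1/2}\big]N(\Phi)\le C\rho^{-1/4}N(\Phi). \tag{18}$$

Since $K\ge\rho^4/2$, the image of a type 1 curve lies over an interval of length at most

$$2(1+\rho)r\le8\rho^{-2}\le\epsilon.$$

Every point of this image has $|y|_\pi<r$. Cutting at $\pi\mathbb Z$ and $\pi\mathbb Z\pm r$ leaves at most four pieces, each of type 0 or 2. If the original curve has type 2, all pieces have type 0, by (7).

The extra cuts add only a constant to the variation of the weights, and no piece spans a cell. The proof of Lemma 2 therefore uses only short curves and pairs of these types. It gives

$$N_1(U\Phi)\le C[N_0(\Phi)+N_2(\Phi)],\qquad N_2(U\Phi)\le CN_0(\Phi). \tag{19}$$

Equations (18) and (19) imply $N(U\Phi)\le CN(\Phi)$, and then

$$N(U^3\Phi)\le C\sum_{j=1}^3N_0(U^j\Phi)\le C\rho^{-1/4}N(\Phi)\le\kappa^{-1/32}N(\Phi).$$

Iterate and use (17). ∎

Proposition 7 controls long times. The next lemma gives the size of the correlations at short times.

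**Lemma 8.** *Let $h$ be $\varphi$ or $\varphi^2-\frac12$. Then*

$$a_0(U^jh)\le C^jK^{-1/2}\quad(j\ge1),\qquad|c_j|\le C^jK^{-1}\log K\quad(j\ge3).$$

*Proof.* The function $h$ has a bounded primitive. Integration by parts and (10) give

$$|\gamma[Uh]|=\Big|\int wh\Big|\le C/\lambda.$$

Apply this on the part of $\gamma$ where $|x|_\pi\ge K^{-1/2}$. The rest has length at most $2K^{-1/2}$. This proves the first bound for $j=1$, and Lemma 2 extends it to all $j$. Since $a_1(U^j\varphi)\le1$, Lemma 2 also gives $b_1(U^j\varphi)\le C^j$.

Let $j\ge3$. At the point $(x,y)=(x_0,x_{-1})$ we have $x_{-2}=g(y)-x$. Invariance of area gives

$$c_j=\frac1{\pi^2}\int_0^\pi H(g(y),y)\,dy,\qquad H(u,y)=\int_0^\pi\varphi(u-x)\,U^{j-2}\varphi(x,y)\,dx .$$

By Lemma 1, $|H|\le C^jK^{-1/2}$, and $H$ is Lipschitz in $y$ with constant $C^j$. It is also continuous and periodic in $u$, with zero mean. Hence $\int_0^uH(u',y)\,du'$ obeys the same bounds.

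Let $Q(y)$ be this primitive evaluated at $u=g(y)$. Then $Q$ is Lipschitz, and

$$|Q'(y)-g'(y)H(g(y),y)|\le C^j$$

almost everywhere. On $J=(K^{-1/2},\pi-K^{-1/2})$, integration by parts and (10) give

$$\Big|\int_JH(g(y),y)\,dy\Big|\le\sup|Q|\;V(1_J/g')+C^j\int_J\frac{dy}{g'}\le C^j\,\frac{\log K}K .$$

The two remaining intervals contribute at most $C^j/K$. ∎

*Proof of Theorem 2.* Lemmas 2 and 8 and Proposition 7 show that, for $j\ge1$ and $0\le i\le j$,

$$|c_j|,\ |e_{ij}|,\ |\langle U^j\varphi\rangle|\le\min\big(C^jK^{-1/2},\;C\kappa^{2-j/100}\big).$$

For $e_{jj}$, use $h=\varphi^2-\frac12$. We also have $e_{00}=\langle\varphi\rangle=0$.

Split each sum over $j$ at

$$j_0=\lceil200+100\log K/\log\kappa\rceil.$$

Beyond $j_0$ the second bound is at most $C/K$ and decays geometrically. Up to $j_0$ use the first bound. Since $\log K/\log\kappa\ge1/2$, all the resulting factors are absorbed in $M$ when $A$ is large. Thus $|\langle S_n\rangle|$ and the modulus of the right side of (15) are at most $MK^{-1/2}$. Together with (16), and after increasing $A$, this proves (4).

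The same splitting, using the second bound of Lemma 8, gives

$$\sum_{j\ge3}|c_j|\le MK^{-1}\log K. \tag{20}$$

We have $c_0=1/2$ and $c_1=\overline{\varphi(x)\varphi(y)}=0$. It remains to compute $c_2=\overline{\varphi(y)\varphi(g(x)-y)}$. The Fourier series of the kick is

$$\varphi(x)=-\sum_{k\ge1}f_k\sin2kx,\qquad f_k=\frac{8k}{\pi(4k^2-1)}.$$

Integrating over $y$, and using $g(\pi-x)=2\pi-g(x)$, gives

$$c_2=-\frac1\pi\sum_{k\ge1}f_k^2\int_0^{\pi/2}\cos(4kx-2kK\cos x)\,dx .$$

Write $e^{4ikx}=\cos(x/2)+h_k(x)\sin x$, where $\|h_k\|_{C^1[0,\pi/2]}\le Ck^2$, and integrate each term against $e^{-2ikK\cos x}$. The first becomes a Fresnel integral under the substitution $v=2\sin(x/2)$. The second is $O(k/K)$ after integration by parts. Combining this with the trivial bound,

$$\int_0^{\pi/2}\cos(4kx-2kK\cos x)\,dx=\sqrt{\frac{\pi}{4kK}}\,\cos\Big(2kK-\frac\pi4\Big)+O\big(\min(1,k/K)\big).$$

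Since $f_k^2=O(k^{-2})$, summation gives

$$2c_2=-K^{-1/2}\,\Omega(K)+O(K^{-1}\log K).$$

With (20), and after increasing $A$ once more, this proves (3). ∎

Proposition 7 also shows that truncating the correlation series for $D$ before its $m$th term causes an error of at most $CK^2\kappa^{1-m/100}$. For $|K|_\pi\ge K^{-1/2}$, finitely many terms therefore determine $D$ to any prescribed power of $1/K$.

### D. Resonant kick strengths

At $K\in\pi\mathbb Z$ the map has parabolic accelerator modes on the discontinuity lines. Anomalous moments caused by parabolic points are known from other area-preserving maps [14]. Here the mechanism can be seen directly.

*Proof of Theorem 3.* Take $x_0=\xi$ with $0<\xi\le1/(2Kn^2)$, so that $x_{-1}\equiv\xi$ modulo $\pi$. Define

$$\xi_{j+1}-2\xi_j+\xi_{j-1}=K(1-\cos\xi_j),\qquad\xi_{-1}=\xi_0=\xi .$$

While $\xi\le\xi_j\le2\xi$, the right side lies in $[0,2K\xi^2]$. By induction,

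$$0\le\xi_j-\xi\le j(j+1)K\xi^2\le\xi\qquad(j\le n).$$

Because $K\in\pi\mathbb Z$, we have $x_j\equiv\xi_j$ modulo $\pi$ throughout. Hence $\varphi(x_j)\le-1/2$ and $|I_n-I_0|\ge Kn/2$. These initial conditions have probability $1/(2\pi Kn^2)$, which proves the bound. ∎

## III. Conclusions

For the discontinuous map (1)–(2) with $T=1$, we have proved the following.

(i) The exponent $\alpha=1$ is exact for every $K>0$ outside $\pi\mathbb Z$, including the whole slow diffusion regime.

(ii) All moments have Gaussian scaling for every initial action if and only if $K\notin\pi\mathbb Z$.

(iii) The exponent $\beta=2$ is exact at large $K$ with $\kappa\ge\kappa_0$, and the first correction to $D$ is $-K^{3/2}\Omega(K)$. The two asymptotes in (5) cross at $n=4I_0^2/K^2$ to leading order, compared with the fitted prefactor of about 3 in Ref. [5].

Table I collects these results. We have not proved the exponent $\beta=5/2$ at small $K$. In the windows $0<\kappa<\kappa_0$, Theorem 1 applies but the expansion (3) remains unproved. At multiples of $\pi$ we have given only a lower bound on the moments.

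**Table I.** Proved behavior of the action, with $\kappa=K\,\mathrm{dist}(K,\pi\mathbb Z)$ and $M=K^{A/\log\kappa}$.

| Parameters | Behavior |
|---|---|
| $K\notin\pi\mathbb Z$ | $I^2=I_0^2+Dn/2+O(1+\lvert I_0\rvert)$ with $D>0$; Gaussian limit |
| $\kappa\ge\kappa_0$ | $I^2=(I_0^2+nK^2/4)[1+O(MK^{-1/2})]$ for all $n\ge1$ and $I_0$ |
| $\kappa\ge\kappa_0$ | $D=K^2/2-K^{3/2}\Omega(K)+O(MK\log K)$ |
| $K,I_0\in\pi\mathbb Z$ | $\langle\lvert I_n-I_0\rvert^p\rangle\ge c\,n^{p-2}$ |
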